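# Blocking Sets and Vertex Cover Kernels for Modulators to Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blocking set of a graph is a vertex set that meets every maximum independent set. Let $\mathcal C$ be a hereditary graph class of bounded clique-width whose minimal blocking sets have bounded size, and let $X$ be a vertex set of a graph $G$ such that $G-X\in\mathcal C$. We show that Vertex Cover admits a deterministic kernel of size $|X|^{O(\log |X|)}$. The kernel is polynomial when $\mathcal C$ is *thin*, which means that, for some $t$, no induced path has $t$ edges that each lie in a $K_{t,t}$. All classes of bounded treewidth and all classes excluding an induced path are thin. With a known lower bound this gives a dichotomy. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, a thin hereditary class of bounded clique-width that is closed under disjoint union gives a polynomial kernel exactly when its minimal blocking sets are bounded. Such a characterization was known for minor-closed classes, which are sparse. Ours also covers dense classes.

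## 1 Introduction

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time. In a *structural* parameterization, the size of the result is compared with the distance of the input from a class of easy instances. This paper is about which classes of easy instances make Vertex Cover compressible.

Vertex Cover asks whether a graph $G$ has a set of at most $k$ vertices that touches all edges. Jansen and Bodlaender [11] gave a polynomial kernel in the size of a modulator to a forest. Fomin and Strømme [8] extended it to pseudoforests and ruled it out for mock forests. Further kernels are known for modulators to bounded treedepth [4], to quasi-forests [9], to bipartite graphs [13], and to graphs of bounded elimination distance to bipartite graphs [10]. The last two are randomized. The cut-covering lemma behind them was recently derandomized [12].

One quantity runs through these results. A *blocking set* is a vertex set that meets every maximum independent set. The main lemma of [8] says that minimal blocking sets of pseudoforests have at most three vertices, while the lower bound of [8] uses a gadget with arbitrarily large ones. Hols, Kratsch and Pieterse [10] proved that, for classes closed under disjoint union, a bound on minimal blocking sets is necessary for a polynomial kernel. They also gave a non-hereditary class for which it is not sufficient. Bougeret, Jansen and Sau [3] proved that it is sufficient for minor-closed classes, by showing that such classes have bounded bridge-depth.

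Characterizing the good classes in general is a major open question [1, 3], and little is known beyond minor-closed classes [2]. For a hereditary class, a bound on blocking sets is known to give "half" of a kernel, since it bounds the number of components of $G-X$ [1, 10]. Shrinking the components themselves has required a separate structural description of each class.

For a graph class $\mathcal C$ we consider the following problem.

> **Vertex Cover/$\mathcal C$-modulator (VC/$\mathcal C$)**
> **Input:** A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mathcal C$, and an integer $k$.
> **Parameter:** $|X|$.
> **Question:** Is there a vertex cover of $G$ with at most $k$ vertices?

**Our results.** We give a single algorithm for all hereditary classes of bounded clique-width with bounded minimal blocking sets. It produces a kernel of size $|X|^{O(\log|X|)}$ (Theorem 1).

Call an edge *$t$-thick* if it belongs to a subgraph, not necessarily induced, that is isomorphic to $K_{t,t}$. A graph is *$t$-thin* if every induced path has fewer than $t$ edges that are $t$-thick. A class is *thin* if all its graphs are $t$-thin for one $t$. For thin classes our kernel is polynomial (Theorem 2). This yields the dichotomy stated in the abstract (Theorem 3).

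A class of bounded treewidth has no thick edges for large $t$. So Theorem 2 contains the existence of the polynomial kernels of [3, 4, 8, 11]. A class that excludes an induced path is also thin, however dense it is. Corollary 1 gives an explicit dense example with unbounded treewidth and unbounded elimination distance to bipartite graphs. Section 5 shows that dense thin classes occur on the negative side as well.

We do not settle the question for all hereditary classes. Classes of unbounded clique-width, such as bipartite graphs, are outside our results. For classes of bounded clique-width that are not thin, our bound is only quasi-polynomial.

The algorithm uses no structure theorem for blocking sets. It descends through nested vertex sets with few neighborhood types, avoiding a few marked sets at each step. It then deletes the edges between $X$ and a vertex at the bottom. Marking by small subsets of $X$ goes back to [11], and the form we use is closest to [10]. The new ingredient is the analysis. If the deleted edges mattered, the nested sets would form a structure that we call a *cascade*. We prove that a long cascade forces a large minimal blocking set (Lemma 5).

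Section 2 fixes notation. Section 3 presents the kernelization, using Lemma 5 as a black box. That lemma is proved in Section 4. Section 5 treats lower bounds.

## 2 Preliminaries

**Graph theoretic notions.** Graphs are finite and simple. A class is *hereditary* if it is closed under induced subgraphs, the graph with no vertices included. We write MIS for maximum independent set.

Fix a graph $H$. For $U\subseteq V(H)$, let $\alpha(U)$ be the independence number of $H[U]$. An MIS of $U$ means an MIS of $H[U]$. A set $Z$ *blocks* $U$ if $\alpha(U\setminus Z)<\alpha(U)$. A class has *bounded blocking sets* if, for some $d$, all inclusion-minimal blocking sets of its graphs have at most $d$ vertices. We write $N(S)$ for the set of vertices of $H$ that have a neighbor in $S$, also when $S$ lies in a supergraph of $H$.

Let $P\subseteq V(H)$. Two vertices of $P$ are equivalent if they have the same neighbors in $V(H)\setminus P$. The equivalence classes are the *classes* of $P$. A *state* of $P$ is a union of classes of $P$. The following facts are immediate.

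**Observation 1.**

1. If $P'\subseteq P$, then each class of $P'$ is contained in a class of $P$.
2. If $P_1\cap P_2=\emptyset$, then a class of $P_1$ and a class of $P_2$ are joined by all possible edges or by none.
3. If $I$ is independent in $H$, then $A=P\setminus N(I\setminus P)$ is a state of $P$ that contains $I\cap P$. Replacing $I\cap P$ by any independent subset of $A$ gives an independent set.

We use clique-width only through the next statement. The *cut-rank* of $P$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $P$ and its complement.

**Proposition 1 ([6, 14]).** *For every $c$ there is a $\rho$ such that the following can be done in polynomial time for graphs $H$ of clique-width at most $c$.*

1. *Find an MIS of any induced subgraph of $H$.*
2. *Find a rooted binary tree with leaf set $V(H)$ such that, for every node $a$, the set $L_a$ of leaves below $a$ has cut-rank at most $\rho$.*

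Fix such a tree. A *cluster* is a nonempty set of the form $L_a$ or $L_a\setminus L_b$, where $b$ is a descendant of $a$. Cut-rank is symmetric and submodular, so a cluster has cut-rank at most $2\rho$. Hence a cluster and its complement each have at most $w:=4^\rho$ classes. A cluster has at most $q:=2^w$ states.

**Kernels and reductions.** A *kernel* of size $f$ is a polynomial-time algorithm that maps an instance with parameter $\kappa$ to an equivalent instance of the same problem of size at most $f(\kappa)$. A reduction is *safe* if it preserves the answer.

## 3 Kernelization

Fix a hereditary class $\mathcal C$ of bounded clique-width whose minimal blocking sets have at most $d\ge1$ vertices. Vertex covers are the complements of independent sets, so we work with the question whether $\alpha(G)\ge k$.

Throughout, $H:=G-X$ and $\kappa:=|X|$. A *terminal* is a vertex of $H$ with a neighbor in $X$. Our aim is to bound the number of terminals. The graph $H$ is not changed while we do so.

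**Definition 1 (Conflicts, cf. [8, 11]).** For $U,Z\subseteq V(H)$, let $\mathrm{Conf}_U(Z):=\alpha(U)-\alpha(U\setminus Z)$.

**Lemma 1.** *If $\mathrm{Conf}_U(Z)\ge j$, then one can find in polynomial time a set $W\subseteq Z\cap U$ with $|W|\le dj$ and $\mathrm{Conf}_U(W)\ge j$.*

*Proof.* Start with $W=\emptyset$. While $\mathrm{Conf}_U(W)<j$, the set $Z$ blocks $U\setminus W$. Add to $W$ a minimal subset of $Z$ that blocks $U\setminus W$. This subset has at most $d$ vertices, because $\mathcal C$ is hereditary, and it can be found greedily. Each round increases $\mathrm{Conf}_U(W)$, so there are at most $j$ rounds. ∎

The next lemma is the standard closure under lowest common ancestors; see for example [7].

**Lemma 2.** *Let $P$ be a cluster, $Q\subseteq P$, and $s\ge1$. In polynomial time one can partition $P$ into at most $4|Q|/s+6$ clusters, each containing at most $s$ vertices of $Q$.*

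*Proof.* Let $P=L_a\setminus L_b$. If $P=L_a$, ignore $b$ in what follows. We may assume that $a$ is not a leaf.

Process the subtree of $a$ bottom-up. Select a node if more than $s$ vertices of $Q$ lie below it and below no previously selected node. At most $|Q|/s$ nodes are selected, and none of them is a leaf or lies in the subtree of $b$. Let $M$ be the closure under lowest common ancestors of the selected nodes together with $a$ and $b$. Then $|M|\le 2|Q|/s+3$.

Let $c'$ be a child of a node in $M\setminus\{b\}$. The subtree of $c'$ contains either no node of $M$ or a unique topmost one, $b'$. Take the set $L_{c'}$ in the first case and $L_{c'}\setminus L_{b'}$ in the second. The nonempty sets so obtained partition $P$, and there are at most $2|M|$ of them. If the set of $c'$ is nonempty, then $c'$ was not selected, so the set contains at most $s$ vertices of $Q$. ∎

**Definition 2 (Marking).** Let a cluster $P$ be partitioned into clusters $P_1,\dots,P_m$. For every $D\subseteq X$ with $|D|\le dq$ and every state $A$ of $P$, put $c:=\mathrm{Conf}_A(N(D))$ and do the following.

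1. Use Lemma 1 to find $W(D,A)\subseteq A\cap N(D)$ with at most $d(\kappa+1)$ vertices and $\mathrm{Conf}_A(W(D,A))\ge\min\{c,\kappa+1\}$. Mark every part that meets $W(D,A)$.
2. If $c\le\kappa$, find an MIS $J(D,A)$ of $A\setminus N(D)$. For each $i$, let $A_i$ be the union of the classes of $P_i$ that meet $J(D,A)$. Mark $P_i$ if $\alpha(A_i)>|J(D,A)\cap P_i|$.

**Lemma 3.** *Marking takes polynomial time and marks at most $\Lambda:=(d+1)q(\kappa+1)^{dq+1}$ parts.*

*Proof.* There are at most $q(\kappa+1)^{dq}$ pairs $(D,A)$. For each pair, step 1 marks at most $d(\kappa+1)$ parts. In step 2, Observation 1 shows that the sets $A_i$ lie in $A$ and have no edges between them. Hence $\sum_i\alpha(A_i)\le\alpha(A)\le|J(D,A)|+\kappa$, and step 2 marks at most $\kappa$ parts. ∎

Marking looks only at subsets of $X$ of constant size. It nevertheless controls all subsets of $X$.

**Lemma 4.** *Let $P'$ be an unmarked part of $P$, and let $S\subseteq X$. There is a set $W\subseteq N(S)\cap(P\setminus P')$ with the following property. For every state $A$ of $P$ with $\mathrm{Conf}_A(W)\le\kappa$, some MIS of $A\setminus W$ is disjoint from $N(S)\cap P'$.*

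*Proof.* For each state of $P'$ that is blocked by $N(S)$, choose a blocking subset of $N(S)$ with at most $d$ vertices. For each of these vertices choose a neighbor in $S$. The chosen neighbors form a set $D\subseteq S$ with $|D|\le dq$, and $N(D)$ blocks every state of $P'$ that $N(S)$ blocks.

Let $W$ be the union of the sets $W(D,A)$ over all states $A$ of $P$. Then $W\subseteq N(D)\cap P$, and $W$ misses $P'$ because $P'$ is unmarked.

Let $A$ satisfy $\mathrm{Conf}_A(W)\le\kappa$, and put $c=\mathrm{Conf}_A(N(D))$. We have
$$\min\{c,\kappa+1\}\le \mathrm{Conf}_A(W)\le c .$$
So $c=\mathrm{Conf}_A(W)\le\kappa$, and $J=J(D,A)$ is an MIS of $A\setminus W$.

Let $A'$ be the union of the classes of $P'$ that meet $J$. As $P'$ is unmarked, $J\cap P'$ is an MIS of $A'$, and it avoids $N(D)$. Thus $N(D)$ does not block $A'$, and by the choice of $D$ neither does $N(S)$. Replace $J\cap P'$ by an MIS of $A'$ that avoids $N(S)$. The new set has the same size. It is independent and contained in $A\setminus W$ by Observation 1. ∎

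A sequence of nested unmarked parts will give rise to the following object.

**Definition 3 (Cascade).** A *cascade of length $r$* consists of clusters $V_0\supseteq V_1\supseteq\dots\supseteq V_r$, disjoint sets $B,Z\subseteq V(H)$, and an integer $\tau$. With $Z_{\ge i}:=Z\cap V_i$, we require two conditions.

- **(C1)** $\alpha(B\cup Z_{\ge r})>\alpha(B)$ and $\alpha(B\cup Z_{\ge r})\ge\tau$.
- **(C2)** For every $i<r$ and every independent set $I\subseteq B\cup Z$ with $|I|\ge\tau$, there is an independent set $I'\subseteq B\cup Z$ with
$$|I'|\ge|I|,\qquad I'\setminus V_i=I\setminus V_i,\qquad I'\cap Z_{\ge i+1}=\emptyset .$$

Think of $Z$ as forbidden vertices. By (C1), allowing the innermost ones improves the optimum. By (C2), allowing those of any single layer $V_i\setminus V_{i+1}$ makes all deeper ones useless. The next lemma says that this cannot go on for many layers. Its proof is deferred to Section 4.

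**Lemma 5.**

1. *Every cascade has length at most $d\ln\big(d\,(\alpha(H)-\alpha(B))\big)$.*
2. *If $H$ is $t$-thin, then every cascade has length less than a constant $r^*$ that depends only on $d$, $w$ and $t$.*

### 3.1 Reduction Rules

For $\kappa\ge1$, put $R:=\lfloor d\ln(d\kappa)\rfloor+1$. If $\mathcal C$ is thin, put $R:=r^*$ instead. We first check Reduction 1, then apply Reduction 2 as long as possible, and finish with one application of Reduction 3.

**Reduction 1.** If $\kappa=0$ or $|V(G)|>2^\kappa$, compute $\alpha(G)$ and output a trivial equivalent instance.

This takes polynomial time, since $\alpha(G)$ is the maximum of $|S|+\alpha(V(H)\setminus N(S))$ over the independent sets $S\subseteq X$.

**Reduction 2.** Suppose that there are at least $(28\Lambda)^R$ terminals. Put $V_0:=V(H)$. For $i=0,\dots,R-1$, do the following.

- Let $Q$ be the set of terminals in $V_i$. Partition $V_i$ by Lemma 2 with $s=|Q|/(2\Lambda)$.
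- Run the marking on this partition.
- Let $V_{i+1}$ be an unmarked part with the most terminals.

Finally choose a terminal $v\in V_R$ and delete all edges between $v$ and $X$.

Each partition has at most $8\Lambda+6\le14\Lambda$ parts, and the marked parts contain at most half of $Q$. So $V_{i+1}$ contains at least $|Q|/(28\Lambda)$ terminals. Hence $s\ge1$ in every step, and $v$ exists.

**Lemma 6.** *Reduction 2 is safe.*

*Proof.* Let $G'$ be the new graph. Clearly $\alpha(G')\ge\alpha(G)$. Suppose that $\alpha(G')>\alpha(G)$, and let $I^*$ be an MIS of $G'$. Put $S:=I^*\cap X$ and $B:=V(H)\setminus N(S)$, where neighborhoods are taken in $G$.

The set $I^*$ is not independent in $G$. So $v\in N(S)$ and $I^*\setminus X\subseteq B\cup\{v\}$. Also $|S|+\alpha(B)\le\alpha(G)<|I^*|$. Therefore
$$\alpha(B\cup\{v\})>\alpha(B)\ge|I^*|-\kappa-1\ge\alpha(H)-\kappa=:\tau .$$

For $i<R$, let $W_i$ be the set that Lemma 4 gives for $P=V_i$, $P'=V_{i+1}$ and $S$. Put $Z:=N(S)\setminus\bigcup_iW_i$. We claim that $V_0,\dots,V_R$, $B$, $Z$ and $\tau$ form a cascade. Since $v\in Z\cap V_R$, condition (C1) holds.

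For (C2), let $I\subseteq B\cup Z$ be independent with $|I|\ge\tau$, and let $A:=V_i\setminus N(I\setminus V_i)$. We have $I\cap V_i\subseteq A\setminus W_i$ and $\alpha(A)+|I\setminus V_i|\le\alpha(H)$. Hence
$$\mathrm{Conf}_A(W_i)\le\alpha(A)-|I\cap V_i|\le\alpha(H)-|I|\le\kappa .$$
By Lemma 4, some MIS $J$ of $A\setminus W_i$ avoids $N(S)\cap V_{i+1}$. It also avoids every other $W_j$, because $W_j$ misses $V_i$ for $j<i$ and lies in $N(S)\cap V_{i+1}$ for $j>i$. So $I':=(I\setminus V_i)\cup J$ satisfies (C2).

We have a cascade of length $R$ with $\alpha(H)-\alpha(B)\le\kappa$. This contradicts Lemma 5. ∎

**Reduction 3.** Let $\ell$ be the number of terminals. Use Lemma 2 with $s=1$ to partition $V(H)$ into at most $4\ell+6$ clusters, each with at most one terminal. Divide each cluster into *groups* by taking its classes and separating the terminal, if there is one, from its class. Regard each vertex of $X$ as one further part, consisting of a single group.

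Form a weighted graph $G^*$ with one vertex for each part and each union $A$ of groups of that part. The weight of this vertex is the independence number of $G[A]$. Two vertices of $G^*$ are adjacent if they come from the same part, or if $G$ has an edge between their sets.

The question whether $G^*$ has an independent set of weight at least $k$ is in NP. Transform it in polynomial time into an instance $(G',k')$ of Vertex Cover, and output $(G',V(G'),k')$.

**Lemma 7.** *Reduction 3 is safe, and its output has size polynomial in $\ell+\kappa$.*

*Proof.* An independent set of $G^*$ gives an independent set of $G$ whose size equals its weight. Conversely, let $I$ be independent in $G$. In each part take the union of the groups that meet $I$. Vertices of one group have the same neighbors in $G$ outside their part. So the chosen unions form an independent set of $G^*$ of weight at least $|I|$.

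The graph $G^*$ has $O(\ell+\kappa)$ vertices. As Reduction 1 did not apply, each weight is at most $2^\kappa$, and we may assume the same of $k$. Thus the weighted instance has size polynomial in $\ell+\kappa$, and so does the output. ∎

### 3.2 Bound on size of reduced instances

Each application of Reduction 2 removes a terminal and takes polynomial time. When it no longer applies, there are fewer than $(28\Lambda)^R$ terminals, and $\Lambda=(\kappa+1)^{O(1)}$. We have $R=O(\log \kappa)$ in general and $R=O(1)$ for thin classes. Lemmas 6 and 7 therefore give our two kernels.

**Theorem 1.** *Let $\mathcal C$ be a hereditary class of bounded clique-width with bounded blocking sets. Then VC/$\mathcal C$ admits a kernel of size $|X|^{O(\log|X|)}$.*

**Theorem 2.** *Let $\mathcal C$ be a thin hereditary class of bounded clique-width with bounded blocking sets. Then VC/$\mathcal C$ admits a polynomial kernel.*

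Here is a dense example. Color the nodes of a rooted forest arbitrarily with $c$ colors. Join two nodes if one is an ancestor of the other and their colors differ. Let $\mathcal F_c$ be the hereditary class of graphs obtained in this way. For $c\ge3$ it contains every $K_{n,n,n}$.

**Corollary 1.** *For every $c$, VC/$\mathcal F_c$ admits a polynomial kernel.*

*Proof.* Building the forest bottom-up shows that the clique-width is at most $c+1$.

In an induced path, some vertex is an ancestor of all the others. All but at most two vertices of the path must have the color of this vertex, so they are pairwise nonadjacent. Hence the path has at most five vertices, and $\mathcal F_c$ is thin.

We show by induction that every blocking set $Y$ of a graph $H\in\mathcal F_c$ has a blocking subset with at most one vertex of each color. If the forest has several trees, then $Y$ blocks the vertex set of one of them, and induction applies. Otherwise let $x$ be the root and $C$ its color class. The only MIS that can contain $x$ is $C$.

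If $\alpha(H-x)<\alpha(H)$, then $C$ is the unique MIS, and one vertex of $Y$ suffices. If not, then $Y\setminus\{x\}$ is a blocking set of $H-x$. Take the subset given by induction. If $C$ is an MIS and this subset misses it, add a vertex of $Y\cap C$. ∎

## 4 Proof of Lemma 5

Fix a cascade of length $r$. Write $Z_i:=Z_{\ge i}\setminus Z_{\ge i+1}$ for $i<r$, and $Z_r:=Z_{\ge r}$. Define the *gains*
$$g_i:=\alpha(B\cup Z_{\ge i})-\alpha(B).$$
By (C1), $g_0\ge g_1\ge\dots\ge g_r\ge1$.

**Lemma 8.** *For every $i$ we have $g_i+g_{i+1}+\dots+g_r\le d\,g_i$.*

*Proof.* For each $j$ there is an independent set $I_j\subseteq B\cup Z_j$ of size $\alpha(B)+g_j$. This is clear for $j=r$. For $j<r$, apply (C2) at level $j$ to an MIS of $B\cup Z_{\ge j}$.

By Lemma 1 there is a set $W\subseteq Z_{\ge i}$ with $|W|\le dg_i$ and $\alpha((B\cup Z_{\ge i})\setminus W)\le\alpha(B)$. So for each $j\ge i$, the set $W$ contains at least $g_j$ vertices of $I_j$. These vertices lie in $Z_j$, and the sets $Z_j$ are disjoint. ∎

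**Proof of Lemma 5(1).** Put $s_i:=g_i+\dots+g_r$. By Lemma 8, $s_{i+1}=s_i-g_i\le(1-1/d)s_i$. Hence
$$1\le s_r\le e^{-r/d}s_0\le e^{-r/d}\,d\,(\alpha(H)-\alpha(B)).$$
Taking logarithms gives the claim. ∎

For part (2) we want to make $d+1$ layers tie with each other, each through one vertex of its own. These vertices would form a minimal blocking set that is too large. The obstacle is an independent set that profits from several of them at once. We show that such a set can be spliced with a set that reaches the innermost layer, and that the splice contradicts an extremal choice. Edges that skip layers would prevent the splice, and we exclude them by induction.

**Definition 4 (Width).** For $i<j$, let $\nu(i,j)$ be the number of classes of $V_i$ that meet $(B\cup Z)\cap V_j$. The *width* of the cascade is the maximum of the numbers $\nu(i,j)$. It is at most $w$.

**Proof of Lemma 5(2).** We show by induction on $\nu$ that there is a number $r_\nu\ge1$, depending only on $\nu,d,w,t$, such that no cascade of width at most $\nu$ has length at least $r_\nu$. Then $r^*:=r_w$ works.

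A cascade of positive length and width $0$ has $Z_{\ge r}=\emptyset$, contrary to (C1). So $r_0=1$. Let $\nu\ge1$, and define
$$\sigma:=r_{\nu-1}+t+1,\qquad \varepsilon:=2dwt^2,\qquad \Psi:=dtq\varepsilon,\qquad \mu:=\varepsilon+\Psi+1,$$
$$h:=d\sigma+1,\qquad r:=h+d(\mu+\varepsilon+1).$$

Keeping only a subsequence of the clusters of a cascade again gives a cascade. Take a sufficiently long cascade of width at most $\nu$, and color each pair $i<j$ according to whether $\nu(i,j)=\nu$. By induction there are no $r_{\nu-1}+1$ levels on which all values are smaller than $\nu$. So Ramsey's theorem gives a cascade of length $r$ with
$$\nu(i,j)=\nu\quad\text{for all } i<j. \tag{1}$$
It remains to show that such a cascade does not exist.

*Removing the thin connections.* Put $i_p:=(p-1)\sigma$ for $p=1,\dots,d+1$. For $p\le d$, *gap $p$* is the set of levels $j$ with $i_p<j\le i_p+t$.

Let $T$ be the union of all classes of $V_j$ and of $V(H)\setminus V_j$ that have fewer than $t$ vertices, taken over all levels $j$ in gaps. Then $|T|\le\varepsilon$. By Observation 1(2), for every level $j$ in a gap,
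$$\text{each edge of } H-T \text{ with exactly one end in } V_j \text{ is } t\text{-thick in } H. \tag{2}$$

Define
$$B':=B\setminus T,\qquad Q:=Z_{\ge h}\setminus T,\qquad Z^*:=(Z_{i_1}\cup\dots\cup Z_{i_{d+1}})\setminus T .$$
For $Y\subseteq Z^*$ let
$$b(Y):=\alpha(B'\cup Y),\qquad a(Y):=\alpha(B'\cup Y\cup Q),\qquad m(Y):=a(Y)-b(Y).$$

Lemma 8 gives $g_h\ge(r-h+1)g_r/d\ge g_r+\mu+\varepsilon$. Removing $T$ lowers an independence number by at most $\varepsilon$. With (C1) we obtain
$$m(\emptyset)\ge\mu,\qquad\text{and}\qquad a(Y)\ge\tau+\mu\ \text{ for all }Y\subseteq Z^*. \tag{3}$$

*An extremal choice.* Let $j$ be a level in gap $p$, and let $A$ be a state of $V_j$. Call the pair $(j,A)$ *inert* if
$$\alpha\big(A\cap(B\cup Z_{\ge i_{p+1}})\big)=\alpha(A\cap B).$$
For $Y\subseteq Z^*$ define
$$\psi(Y):=\sum_{(j,A)\text{ inert}}\Big(\alpha\big(A\cap(B'\cup Y)\big)-\alpha(A\cap B')\Big).$$
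Since $Y\cap V_j\subseteq Z_{\ge i_{p+1}}$, each term is at most $\alpha(A\cap B)-\alpha(A\cap B')\le\varepsilon$. So $\psi$ is monotone and takes values in $[0,\Psi]$.

Choose $Y\subseteq Z^*$ of maximum size subject to
$$m(Y)+\psi(Y)\ge\mu. \tag{4}$$
The empty set qualifies by (3). Write $a=a(Y)$ and $b=b(Y)$. By (4), $a-b>\varepsilon$. Let $I$ be an MIS of $B'\cup Y\cup Q$.

**Claim 1.** *For each $p\le d+1$ there is a vertex $z_p\in Z_{i_p}\setminus(T\cup Y)$. It satisfies $b(Y\cup\{z_p\})=b+1$ and $\psi(Y\cup\{z_p\})=\psi(Y)$. Moreover, $b\ge\tau$.*

Suppose that $Z_{i_p}\subseteq T\cup Y$. Apply (C2) at level $i_p$ to $I$, and remove $T$ from the result. This gives an independent subset of $B'\cup Y$ of size at least $a-\varepsilon>b$, which is impossible. So $z_p$ exists.

Adding $z_p$ to $Y$ lowers $m$ by at most one and does not lower $\psi$. By maximality of $Y$, it violates (4). Hence $m$ drops by exactly one, $\psi$ stays the same, and (4) holds with equality for $Y$. The drop in $m$ means that $b(Y\cup\{z_p\})=b+1$. Equality in (4) gives $b\ge a-\mu\ge\tau$, by (3). This proves the claim.

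Put $Y_p:=Y\cup\{z_1,\dots,z_p\}$. If $b(Y_{d+1})=b+1$, then by Claim 1 the set $\{z_1,\dots,z_{d+1}\}$ is a minimal blocking set of $H[B'\cup Y_{d+1}]$. This contradicts the choice of $d$. So there is a $p$ with $1\le p\le d$ such that
$$b(Y_p)=b+1\qquad\text{and}\qquad b(Y_{p+1})=b+2 .$$
Fix this $p$, and let $K$ be an MIS of $B'\cup Y_{p+1}$. Both $I$ and $K$ have size at least $\tau$.

**Claim 2.** *Let $j$ be a level in gap $p$, and let $L\in\{I,K\}$. Then no vertex of $L\setminus V_j$ has a neighbor in $(B\cup Z)\cap V_{j+1}$.*

Put $O:=L\setminus V_j$ and $A:=V_j\setminus N(O)$. Note that $L\cap V_j\subseteq A\cap(B\cup Z_{\ge i_{p+1}})$. We first show that $(j,A)$ is not inert.

- Let $L=I$. If $(j,A)$ were inert, then $|I\cap V_j|\le\alpha(A\cap B)\le\alpha(A\cap B')+\varepsilon$. Replacing $I\cap V_j$ by an MIS of $A\cap B'$ would give an independent subset of $B'\cup Y$ of size at least $a-\varepsilon>b$.
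- Let $L=K$. Then $K\cap V_j\subseteq A\cap(B'\cup Y\cup\{z_{p+1}\})$. Also $\alpha(A\cap(B'\cup Y))<|K\cap V_j|$, since otherwise a replacement would give $b(Y_p)\ge b+2$. If $(j,A)$ were inert, then adding $z_{p+1}$ to $Y$ would increase $\psi$, contrary to Claim 1.

Now consider the clusters $V_{j+1}\supseteq\dots\supseteq V_{i_{p+1}}$, the sets $A\cap B$ and $A\cap Z$, and the integer $\tau-|O|$. We check that they form a cascade.

Condition (C1) holds because $(j,A)$ is not inert and $|L\cap V_j|\ge\tau-|O|$. For (C2), add $O$ to the given independent set and apply (C2) of the original cascade at the same level. The result agrees with $O$ outside $V_j$, so its part inside $V_j$ lies in $A$.

This new cascade has length at least $\sigma-t-1=r_{\nu-1}$. By induction its width is at least $\nu$.

Suppose that a vertex of $O$ has a neighbor in $(B\cup Z)\cap V_{j+1}$. Let $C$ be the class of $V_j$ that contains this neighbor. Then $C\cap A=\emptyset$. Take any levels $i,l$ with $j+1\le i<l\le i_{p+1}$. By (1), $\nu(j,j+1)=\nu(j,l)$, so every class of $V_j$ that meets $(B\cup Z)\cap V_{j+1}$ also meets $(B\cup Z)\cap V_l$. In particular $C$ does.

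By Observation 1(1), one of the $\nu$ classes of $V_i$ that meet $(B\cup Z)\cap V_l$ is therefore contained in $C$, and so it misses $A$. This holds for all such $i$ and $l$, so the new cascade has width at most $\nu-1$. This contradiction proves the claim.

*Splicing $I$ and $K$.* Let $F$ be the union of the components of $H[I\triangle K]$ that contain a vertex outside $V_{i_p+1}$. We claim that $F$ is disjoint from $V_{i_p+t}$.

Suppose not. Take a shortest path in $H[I\triangle K]$ from a vertex outside $V_{i_p+1}$ to a vertex of $V_{i_p+t}$. It is an induced path of $H$, and it avoids $T$. For each of the $t$ levels $j$ in gap $p$, it has an edge from a vertex outside $V_j$ to a vertex of $V_j$. By Claim 2, the latter vertex is not in $V_{j+1}$, so these $t$ edges are distinct. By (2) they are all $t$-thick. This contradicts that $H$ is $t$-thin.

It follows that $F$ contains neither $z_{p+1}$ nor a vertex of $Q$. On the other hand, $F$ contains each of $z_1,\dots,z_p$ that lies in $K$, because these vertices are outside $V_{i_p+1}$ and not in $I$. Exchange $I$ and $K$ on $F$:
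$$I':=(I\setminus F)\cup(K\cap F),\qquad K':=(K\setminus F)\cup(I\cap F).$$
Both sets are independent, and $|I'|+|K'|=a+b+2$. Moreover,
$$K'\subseteq B'\cup Y\cup\{z_{p+1}\},\qquad I'\subseteq B'\cup Y_p\cup Q .$$

By Claim 1, $|K'|\le b+1$. Hence $a(Y_p)\ge|I'|\ge a+1$. Since $b(Y_p)=b+1$, we get $m(Y_p)\ge m(Y)$. As $\psi$ is monotone, $Y_p$ satisfies (4). But $Y_p$ is larger than $Y$, which is the final contradiction. ∎

## 5 No polynomial kernel for large blocking sets

The necessity of bounded blocking sets is due to Hols, Kratsch and Pieterse.

**Proposition 2 ([10, Theorem 1]).** *Let $\mathcal C$ be closed under disjoint union, and suppose that some graph in $\mathcal C$ has a minimal blocking set of size $d$. Then VC/$\mathcal C$ has no kernel of size $O(|X|^{d-\delta})$ for any $\delta>0$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

Together with Theorem 2, this gives the dichotomy.

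**Theorem 3.** *Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Let $\mathcal C$ be a thin hereditary class of bounded clique-width that is closed under disjoint union. Then VC/$\mathcal C$ admits a polynomial kernel if and only if $\mathcal C$ has bounded blocking sets.*

The usual sources of large blocking sets are large cliques and the long chains of triangles used in [3, 8]. Dense classes can have large blocking sets while excluding both.

**Corollary 2.** *Let $\mathcal C$ be the class of $3$-colorable graphs of clique-width at most $4$ that have no induced path on six vertices. Then VC/$\mathcal C$ admits no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* For $n\ge1$, let $G_n$ have vertices $u_i,v_i,c_i$ for $i=1,\dots,n$. Join $u_i$ to $v_i$. Join $c_j$ to every $u_i$ with $i\le j$ and to every $v_i$ with $i<j$.

The three letters give a proper coloring. Adding the triples in increasing order needs four labels: one for the old $u$'s and $v$'s, one for the old $c$'s, and two for new vertices.

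Consider an induced path. If it contains no $c_j$, it has at most two vertices. Otherwise let $c_j$ be the one with the largest index on the path. Every neighbor of an earlier $c_i$ is a neighbor of $c_j$, so the path extends at most two steps from $c_j$ in each direction. Hence $G_n\in\mathcal C$.

An independent set with no $c_j$ has at most $n$ vertices. Otherwise let $j$ be the largest index with $c_j$ in the set. Then the set lies in $\{c_1,\dots,c_j,v_j\}\cup\{u_i,v_i: i>j\}$. So it has at most $n+1$ vertices, with equality only if it contains $v_j$.

For each $j$, the independent set $\{c_1,\dots,c_j,v_j,u_{j+1},\dots,u_n\}$ has $n+1$ vertices and contains no other $v_i$. Thus $\{v_1,\dots,v_n\}$ is a minimal blocking set of $G_n$. The class $\mathcal C$ is closed under disjoint union, so Proposition 2 applies for every $d$. ∎

Thinness was used only in the proof of Lemma 5(2), to splice $I$ and $K$. A constant bound on the length of cascades without this assumption would extend Theorem 3 to all hereditary classes of bounded clique-width that are closed under disjoint union, with no change to the algorithm. We leave this open.
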